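\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[H\"older regularity implies Lipschitz regularity]
{H\"older regularity implies Lipschitz regularity: the sharp form in every o-minimal structure}
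\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio proved that a complex analytic germ which is bi-$\alpha$-H\"older homeomorphic to a ball for every $\alpha<1$ is Lipschitz regular, and in fact smooth. We remove the complex structure from the first conclusion. A set definable in an arbitrary o-minimal structure on $\R$ is Lipschitz regular at a point if and only if it is $\omega$-regular there for every definable modulus of continuity $\omega$ with $\omega(t)/t\to\infty$. We also determine exactly which families of moduli suffice. In particular, H\"older, log-Lipschitz and Lipschitz regularity coincide for subanalytic sets of any dimension, and they coincide in an o-minimal structure precisely when it is polynomially bounded. The same results hold for the inner distance and at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

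A theorem of Mumford \cite{Mum} says that a normal complex surface which is a topological manifold is smooth. Brieskorn \cite{Bri} showed that this fails in higher dimensions. Metric hypotheses restore the conclusion: by the Lipschitz Regularity Theorem \cite{Sam16} (see also \cite{BFLS}), a complex analytic germ that is bi-Lipschitz homeomorphic to a ball is smooth. Sampaio later weakened the hypothesis as follows. The definitions are in Subsection \ref{ss:reg}.

\begin{theorem}[\cite{Sam24}]\label{t:sampaio}
For a complex analytic set $X$ containing $0$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\alpha$-H\"older regularity at $0$ for every $\alpha\in(0,1)$;
\item[(2)] strong H\"older regularity at $0$;
\item[(3)] log-Lipschitz regularity at $0$;
\item[(4)] Lipschitz regularity at $0$;
\item[(5)] smoothness at $0$.
\end{itemize}
\end{theorem}

Huynh, Nguyen, Nguyen and Vu \cite{HNNV} gave another proof. For germs definable in a polynomially bounded o-minimal structure, they showed that bi-$\alpha$-H\"older equivalence with $\alpha$ near $1$ preserves Lipschitz normal embedding and the homotopy groups of the link of the tangent cone. Related smoothness criteria for complex germs appear in \cite{FS} and \cite{BR}.

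Condition (5) has no real counterpart, as the graph of $|x|$ shows. Conditions (1)--(4) make sense for any set, but the proofs just quoted pass from (1) to (4) through (5). Moreover, Sampaio observed that the graph of $|x|\,|\log|x||$, which is definable in $\R_{\exp}$, satisfies (3) and not (4). This leads to the following question.

\begin{problem}\label{p:one}
Does {\rm(1)} imply {\rm(4)} for real analytic or subanalytic sets? Which moduli of continuity force Lipschitz regularity in a given o-minimal structure?
\end{problem}

We answer both parts completely. Call $\omega$ a {\bf modulus} if it is a concave homeomorphism of $[0,\infty)$ with $\omega(t)/t\to\infty$ as $t\to0^+$.

\begin{customthm}{\ref*{t:main}}
Let $X\subset\R^N$ be definable in an o-minimal structure on $\R$, and let $0\in X$. Then $X$ is Lipschitz regular at $0$ if and only if it is $\omega$-regular at $0$ for every definable modulus $\omega$.
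\end{customthm}

\begin{customthm}{\ref*{t:holder}}
Let $X\subset\R^N$ be definable in an o-minimal structure on $\R$, and let $0\in X$.
\begin{itemize}
\item[(a)] If the structure is polynomially bounded, then conditions {\rm(1)--(4)} of Theorem \ref{t:sampaio} are equivalent for $X$. This covers all subanalytic germs.
\item[(b)] If the structure is $\R_{\rm an,exp}$, then $X$ is Lipschitz regular at $0$ if and only if it is $t\log_k(1/t)$-regular at $0$ for every $k$, where $\log_k$ is the $k$-fold iterated logarithm.
\end{itemize}
\end{customthm}

There is no restriction on the dimension, and the given homeomorphisms need not be definable. Part (a) and the Lipschitz Regularity Theorem give back Theorem \ref{t:sampaio}.

Theorem \ref{t:main} is optimal. A family of definable moduli detects Lipschitz regularity exactly when it is coinitial among all definable moduli, and (a) characterizes the polynomially bounded structures (Proposition \ref{p:sharp}). In those structures a single exponent $\alpha<1$ suffices for a whole definable family (Corollary \ref{c:family}). Section \ref{s:inner} treats the inner distance, where the result is not covered by Theorem \ref{t:sampaio} even for complex analytic sets.

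The proof has to produce a bi-Lipschitz chart. Lipschitz stratifications are not available beyond polynomially bounded structures (see \cite{NV}), and we do not use them. We use instead that the rescalings of a definable set about a point change by more than $\eps$ only a bounded number of times. An induction on this number builds the chart (Proposition \ref{p:charts}).

Several ideas come from elsewhere. Counting scales and splitting cones are familiar from the quantitative stratification of Cheeger and Naber \cite{CN}. Stopping-time constructions of charts are familiar from Reifenberg-type theorems such as \cite{DT}. Charts are glued by the method of \cite{Sie}, using Sullivan's theory \cite{Sul,TV}. Siebenmann and Sullivan \cite{SS} determined which polyhedra are Lipschitz manifolds, and we borrow from that circle of ideas a general position argument and a periodic treatment of five-dimensional cones. The homological step of Proposition \ref{p:adm} is close to arguments in \cite{Sam24,HNNV}.

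In the polynomially bounded case, Question (1) of \cite{HNNV} reads as follows.

\begin{problem}\label{p:two}
Are two definable germs bi-Lipschitz equivalent whenever they are bi-$\alpha$-H\"older equivalent for all $\alpha<1$?
\end{problem}

Theorem \ref{t:holder}(a) answers this when one of the germs is Euclidean. We do not settle it for arbitrary pairs, and we do not claim that our charts are definable.

\section{Preliminaries}

Fix an o-minimal structure on the real field. We freely use monotonicity, uniform finiteness, definable choice and triangulation \cite{vdD}. Sets carry the Euclidean distance until Section \ref{s:inner}.

\noindent{\bf Notation:}
\begin{itemize}
\item $B(x,r)$ is the open ball, and $B(r)=B(0,r)$;
\item $A_{x,r}=(A-x)/r$;
\item $f\lesssim g$ means that $f/g$ is bounded near $0$;
\item a map $f$ {\bf moves points by at most $s$} if $|f(x)-x|\le s$ for all $x$;
\item a {\bf cone} is a closed set invariant under positive dilations;
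\item a {\bf cylinder} is a set invariant under the translations along some line.
\end{itemize}

\subsection{Definitions of regularity}\label{ss:reg}

\begin{definition}
A set $X$ is {\bf $\omega$-regular at $0$} if there are a constant $M$ and a homeomorphism $h$, from a neighbourhood of $0$ in $X$ onto a ball centred at $h(0)=0$ in some $\R^n$, such that
\[
|h(x)-h(y)|\le M\omega(|x-y|)\quad\text{and}\quad |x-y|\le M\omega(|h(x)-h(y)|).
\]
The choices $\omega(t)=t$, $t^\alpha$ and $t|\log t|$ give {\bf Lipschitz}, {\bf $\alpha$-H\"older} and {\bf log-Lipschitz} regularity. The set is {\bf strongly H\"older regular} if one $h$ serves for all $\alpha<1$.
\end{definition}

Only the germ of $\omega$ at $0$ matters. A definable germ with $\omega(t)\to0$ and $\omega(t)/t\to\infty$ is increasing and concave near $0$, so it extends to a definable modulus.

A {\bf $K$-chart} of a closed set $A$ on an open set $O\subset\R^N$ is a $K$-bi-Lipschitz homeomorphism of $A\cap O$ onto an open subset of $\R^n$.

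\begin{remark}\label{r:ball}\rm
Let $A$ be closed and $x\in A$. Let $\phi$ be a continuous open map to $\R^n$, defined on a neighbourhood in $A$ of $A\cap\overline{B(x,s)}$. Suppose that $|\phi(y)-\phi(x)|\ge s'$ for all $y\in A$ with $|y-x|=s$. Then $\phi(A\cap B(x,s))$ contains $B(\phi(x),s')$, because it meets this ball in a nonempty open and closed subset.
\end{remark}

\subsection{Weak tangents}

For nonempty closed subsets of $\R^N$ put
\[
\dd(A,A')=\sup_{z\in\R^N}\frac{|\dist(z,A)-\dist(z,A')|}{(1+|z|)^2}.
\]
With this distance, the space $\cK$ of closed sets containing $0$ is compact, and convergence is local Hausdorff convergence.

The closure in $\cK$ of a definable family is again a definable family. This is the definability of Hausdorff limits \cite{LS,vdD2}, applied to one-point compactifications. If $A\in\cK$ is definable, then $A/r$ converges as $r\to0$ to the tangent cone $C(A,0)$.

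\begin{lemma}\label{l:osc}
Let $(A^{s,u})$ be a definable family in $\cK$, with $u$ ranging over an interval, and let $\eps>0$. There is a $k$ such that, for every $s$, at most $k$ points cut the interval into subintervals on each of which $u\mapsto A^{s,u}$ has oscillation at most $\eps$.
\end{lemma}

\begin{proof}
Cover the family by finitely many $\eps/2$-balls centred at members of it. Membership in each ball is a definable condition, so uniform finiteness applies.
\end{proof}

\begin{definition}
A {\bf weak tangent} of a sequence $(A_i)$ of closed sets at a point $w$ is a limit of sets $(A_{i_j})_{x_j,r_j}$, where $i_j\to\infty$, $x_j\in A_{i_j}$, $x_j\to w$ and $r_j\to0$. The weak tangents of a single set are those of the constant sequence.

A family $\cF\subset\cK$ is {\bf tame} if it is compact, lies in a definable family, and contains $W_{w,r}$ whenever $W\in\cF$, $w\in W$ and $r>0$.
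\end{definition}

By a diagonal argument, the weak tangents of a closed definable set at a point form a tame family.

\begin{lemma}\label{l:cyl}
\begin{itemize}
\item[(a)] Every weak tangent at $0$ of a definable $X\in\cK$ is a cylinder or a translate of $C(X,0)$.
\item[(b)] Every sequence in a definable family in $\cK$ has a subsequence whose weak tangents, at all points outside some finite set, are cylinders.
\end{itemize}
\end{lemma}

\begin{proof}
A definable set invariant under one nonzero translation is a cylinder, by o-minimality on parallel lines.

(a) Let $X_{x_j,r_j}\to W$. If $|x_j|/r_j$ is bounded, then $W$ is a translate of $C(X,0)$. Otherwise definable choice gives a definable curve $(x(u),r(u))$ with
\[
|x(u)|=u,\qquad r(u)/u\to0,\qquad X_{x(u),r(u)}\to W\qquad(u\to0).
\]
Then $r'(u)\to0$, and $x'(u)$ tends to a unit vector $v$. Comparing the parameters $u$ and $u+r(u)$ gives $W=W-v$.

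(b) Put $a(W)=\min_{|v|=1}\dd(W,W-v)$. This function is continuous on $\cK$, and among definable sets it vanishes exactly on cylinders. As $A$ runs through the family, the sets
\[
Z(A,\eps,\delta)=\{(x,r);\ x\in A,\ 0<r\le\delta,\ a(A_{x,r})\ge\eps\}
\]
have at most $p$ connected components, with $p$ independent of $A$, $\eps$ and $\delta$.

Whenever a non-cylindrical weak tangent occurs at a new point, pass to a subsequence realizing it. We show that this cannot happen $p+1$ times.

If it did, there would be $\eps>0$ and $\delta_i\to0$ such that some component of $Z_i=Z(A_i,\eps,\delta_i)$ contains two pairs whose first entries stay a definite distance apart. So some coordinate of $x$ maps $Z_i$ onto a set containing an interval of definite length. Choose a section $u\mapsto(x(u),r(u))\in Z_i$ over this interval, within a fixed definable family.

Fix $\eps'>0$. By monotonicity and Lemma \ref{l:osc}, there is a compact subinterval, of length at least some $c>0$ independent of $i$, on which $x$ and $r$ are continuous, $r$ is monotone, and $(A_i)_{x(u),r(u)}$ has oscillation at most $\eps'$.

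Traverse this subinterval so that $r$ does not increase. Start at the endpoint $u_0$, and let $u_{l+1}$ be the first later parameter with $|x(u_{l+1})-x(u_l)|=r(u_l)$. The process stops, and $c\le\sum_l r(u_l)$. Once $\delta_i/\eps'<c$, some ratio $\lambda=r(u_{l+1})/r(u_l)$ must lie in $[1-\eps',1]$. The set $A'=(A_i)_{x(u_l),r(u_l)}$ then satisfies $\dd(A',(A'-v)/\lambda)\le\eps'$ for a unit vector $v$. For small $\eps'$ this contradicts $a(A')\ge\eps$, by compactness of $\cK$.
\end{proof}

\subsection{Sullivan's theory and the gluing of charts}

We use the following two theorems of Sullivan \cite{Sul}, proved in detail by Tukia and V\"ais\"al\"a \cite[Sections 3 and 4]{TV}. For the quantitative form of the first, see also \cite{Luu} and \cite[Section 6]{Ala}.

\begin{theorem}\label{t:deform}
Let $P$ be a compact subset of an open set $U\subset\R^n$, and let $\zeta>0$. There is a $\delta>0$, and for each $K$ there is a $K'$, with the following property. Every $K$-bi-Lipschitz embedding $U\to\R^n$ that moves points by at most $\delta$ agrees on $P$ with a $K'$-bi-Lipschitz homeomorphism of $\R^n$ that moves points by at most $\zeta$ and is the identity outside $U$.
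\end{theorem}

It is important that $\delta$ does not depend on $K$, and that all dimensions are allowed.

\begin{theorem}\label{t:approx}
A homeomorphism between Lipschitz manifolds without boundary, of dimension different from $4$, is a uniform limit of locally bi-Lipschitz homeomorphisms.
\end{theorem}

We also use the topological Poincar\'e theorem: a closed manifold homotopy equivalent to a sphere is homeomorphic to it \cite{New,Fre,MT}. Together with Brown's Schoenflies theorem \cite{Bro}, it shows that a compact contractible manifold whose boundary is a sphere is a ball.

\begin{lemma}\label{l:glue}
Given $N,n,L$, there is an $\eta\in(0,1)$, and for each $K$ there is a $K'$, with the following property. Let $A,A'\subset\R^N$ be closed, let $E\subset A$, and let $\rho\colon\R^N\to[0,\infty)$ be $\frac1{10}$-Lipschitz. Suppose that $E\cap\{\rho=0\}\subset A'$ and that, for every $x\in E$ with $\rho(x)>0$:
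\begin{itemize}
\item[(i)] $A'$ has an $L$-chart on $B(x,\rho(x))$;
\item[(ii)] there is an open $K$-bi-Lipschitz embedding $g_x\colon A\cap B(x,\rho(x))\to A'$ that moves points by at most $\eta\rho(x)$.
\end{itemize}
Then there is a $K'$-bi-Lipschitz embedding $f\colon E\to A'$ with $|f(x)-x|\le\rho(x)$.
\end{lemma}

\begin{proof}
Put $r=\rho/10$. Take a maximal disjoint family of balls $B(x_a,r_a/3)$, where $x_a\in E$ and $r_a=r(x_a)>0$. The balls $B(x_a,r_a)$ cover $E\cap\{\rho>0\}$.

If $B(x_a,4r_a)$ meets $B(x_b,4r_b)$, then $2/3\le r_a/r_b\le3/2$. So the indices can be coloured with $J=J(N)$ colours in such a way that the balls $B(x_a,4r_a)$ of each colour are disjoint. Let $\Omega_k(t)$ be the part of $A$ covered by the balls $B(x_a,tr_a)$ of colour at most $k$. Put $\tau=1/(2J)$ and $t_k=3-2k\tau$.

We prove the following by induction on $k$. \emph{Let $0<\zeta\le\tau/20$. If $\eta$ is small in terms of $\zeta,N,n,L$, there is a bi-Lipschitz embedding $f_k\colon\Omega_k(t_k)\to A'$ with $|f_k(x)-x|\le\zeta r(x)$, whose constant is bounded in terms of $\zeta,N,n,L,K$.}

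The case $k=0$ is empty. For the inductive step, take $f_k$ for a value $\zeta'\le\zeta/4$ to be fixed below, and assume $\eta\le\zeta'/10$. Let $a$ have colour $k+1$, and rescale so that $r_a=1$. Write $g=g_{x_a}$, and let $\psi$ be the chart in (i), normalized by $\psi g(x_a)=0$. Put
\[
\Omega'=\Omega_k(t_k-\tau)\cap B(x_a,3),\qquad Z=\psi g(\Omega')\subset B(4L).
\]
For $x\in\Omega'$, the set $A\cap B(x,\tau/2)$ lies in $\Omega_k(t_k)\cap B(x_a,4)$. By Remark \ref{r:ball}, its image under $\psi g$ contains $B(\psi g(x),\tau/(4L))$. Hence
\[
u=\psi\circ f_k\circ g^{-1}\circ\psi^{-1}
\]
is defined on the $\tau/(4L)$-neighbourhood of $Z$. It is bi-Lipschitz, with controlled constant, and it moves points by at most $3L\zeta'$.

Fix a grid of cubes of diameter $\mu=\tau/(16L)$. Let $P$ be the union of the closed cubes that meet $Z$, and let $U$ be the open $\mu$-neighbourhood of $P$. Only finitely many pairs $(P,U)$ can occur, independently of $K$. So, for $\zeta'$ small independently of $K$, Theorem \ref{t:deform} gives a bi-Lipschitz homeomorphism $v$ that equals $u$ on $P$, is the identity outside $U$, and moves points by at most $\zeta/(4L)$.

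The map $g'_a=\psi^{-1}v\psi g$ is defined on $A\cap B(x_a,3)$ and equals $f_k$ on $\Omega'$. It satisfies $|g'_a(x)-x|\le\zeta r(x)$. Therefore $f_k$ and the maps $g'_a$ together define a map on $\Omega_{k+1}(t_k-\tau)$. Let $f_{k+1}$ be its restriction to $\Omega_{k+1}(t_{k+1})$.

Take two points $x,y$ of this last set. If they lie in a common ball $B(x_b,(t_k-\tau)r_b)$ of colour at most $k+1$, one of the given bi-Lipschitz maps applies to both. Otherwise $|x-y|\ge\tau r(x)/2$, and their displacements add up to at most $|x-y|/2$. This completes the induction.

Finally, let $f=f_J$ on $E\cap\{\rho>0\}$, and let $f$ be the identity on the rest of $E$. If $\rho(x)=0$, then $|f(y)-y|\le\rho(y)\le|x-y|/10$. So $f$ is bi-Lipschitz on $E$.
\end{proof}

\begin{lemma}\label{l:stab}
Let $A_i\to W$ in $\cK$, and let $O\subset\R^N$ be open. Suppose that each point of $W\cap O$ is the centre of a ball on which almost all $A_i$ have charts with a common constant. Let $O'\Subset O$ be open, and let $\delta>0$. Then, along a subsequence, there are open embeddings $A_i\cap O'\to W$ that are uniformly bi-Lipschitz and move points by at most $\delta$.
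\end{lemma}

\begin{proof}
There are $c$, $L$ and finitely many $w_a\in W$ such that the balls $B(w_a,c/4)$ cover $W\cap\overline{O'}$ and almost all $A_i$ have $L$-charts $\phi_{a,i}$ on $B(w_a,c)$. Extend these to $L$-Lipschitz maps on $\R^N$, normalize them, and pass to limits $\phi_a$.

Each $\phi_a$ is $L$-bi-Lipschitz on $W\cap B(w_a,c)$. It is open there, because the inclusions given by Remark \ref{r:ball} pass to the limit. For large $i$, the $L^2$-bi-Lipschitz map $\phi_a^{-1}\phi_{a,i}$ is defined on $A_i\cap B(w_a,c/2)$, and its displacement tends to $0$.

Apply Lemma \ref{l:glue} with the constant function $\rho=\min(c/8,\delta)$. The resulting embeddings are open by invariance of domain.
\end{proof}

\section{Main result}

\begin{theorem}\label{t:main}
Let $X\subset\R^N$ be definable in an o-minimal structure on $\R$, and let $0\in X$. Then $X$ is Lipschitz regular at $0$ if and only if it is $\omega$-regular at $0$ for every definable modulus $\omega$.
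\end{theorem}

Only the ``if'' part needs proof. Its hypothesis makes $X$ locally compact at $0$, so we may assume that $X$ is closed. The dimension $n$ of the model ball does not depend on $\omega$, and we may assume $n\ge1$. The theorem then follows at once from Propositions \ref{p:adm} and \ref{p:ind} below.

\subsection{The topology of the weak tangents}

\begin{definition}
A definable $W\in\cK$ is {\bf $n$-admissible} if:
\begin{itemize}
\item[(A1)] $W$ is contractible;
\item[(A2)] when $W$ is a cone, $H_*(W,W\setminus\{0\})\cong H_*(\R^n,\R^n\setminus\{0\})$;
\item[(A3)] when $W$ is a cone invariant under the translations of a subspace $V$ with $\dim V\le n-3$, every loop in $W\setminus V$ is null-homotopic.
\end{itemize}
\end{definition}

If $\R\times W$ is $n$-admissible, then $W$ is $(n-1)$-admissible. For (A2) this is the K\"unneth formula, and the other two conditions are immediate.

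\begin{proposition}\label{p:adm}
Let $X\in\cK$ be definable and $\omega$-regular at $0$, of dimension $n\ge1$, for every definable modulus $\omega$. Then every weak tangent $W$ of $X$ at $0$ is $n$-admissible.
\end{proposition}

\begin{proof}
\begin{claim}\label{c:maps}
Let $e=e(\Lambda)\le\Lambda^{-4}$ be any positive definable function. For all large $\Lambda$, there are continuous maps $H\colon\R^N\to\R^n$ and $G\colon\R^n\to\R^N$, sending $0$ to $0$, such that:
\begin{itemize}
\item[(i)] $|H(z)-H(z')|\le\Lambda(|z-z'|+e)$, and likewise for $G$;
\item[(ii)] $HG(w)=w$ and $\dist(G(w),W)\le e$ whenever $|w|\le\Lambda^2$;
\item[(iii)] $|GH(z)-z|\le e$ whenever $z\in W$ and $|z|\le\Lambda^2$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{c:maps}]
Put $e_0=e/(10\Lambda^6)$. Choose $x\in X$ and $r>0$, definably in $\Lambda$, with
\[
|x|\le1/\Lambda,\qquad r\le\Lambda^{-4},\qquad \dd(X_{x,r},W)\le e_0.
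\]
The definable function $\tau=re_0$ eventually decreases strictly to $0$. So there is a definable modulus with $\omega(\tau)=\sqrt\Lambda\,\tau$ for large $\Lambda$.

Let $h$ be a homeomorphism witnessing $\omega$-regularity. By \cite{McS}, $h$ and $h^{-1}$ extend to maps $\tilde h$ and $\tilde g$ on $\R^N$ and $\R^n$ with modulus $M\omega$, for some $M$. Set
\[
H(z)=\frac{\tilde h(x+rz)-h(x)}r,\qquad G(w)=\frac{\tilde g(h(x)+rw)-x}r.
\]
Concavity gives $\omega(s)\le\sqrt\Lambda(s+\tau)$. So (i) holds for large $\Lambda$, even with $e_0$ in place of $e$.

If $|w|\le\Lambda^2$, then $G(w)\in X_{x,r}$, $HG(w)=w$ and $|G(w)|\le2\Lambda^3$. Hence $\dist(G(w),W)\le9e_0\Lambda^6$, which gives (ii). A point $z$ as in (iii) lies within $4e_0\Lambda^4$ of some $z'\in X_{x,r}$, and $GH(z')=z'$. Using (i) twice gives $|GH(z)-z|\le10e_0\Lambda^6=e$.
\end{proof}

In each step below, we choose a suitable definable function $e$ and then take $\Lambda$ large.

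\smallskip
\emph{Proof of} (A1). Let $\cU$ be a definable open neighbourhood of $W$ that retracts onto $W$. Choose $e$ so that $\cU$ contains every $z$ with $|z|\le2\Lambda^3$ and $\dist(z,W)\le e$.

Given $f\colon S^q\to W$, extend it to a map $\bar f$ from the disc to $\R^N$. For large $\Lambda$ we have $|H\bar f|\le\Lambda^2$, so $GH\bar f$ takes values in $\cU$. By (iii), the straight homotopy from $f$ to $GHf$ also lies in $\cU$. Thus $f$ is null-homotopic in $\cU$, and hence in $W$. Since $W$ is triangulable, it is contractible.

\smallskip
Now let $W$ be a cone, invariant under the translations of a subspace $V$, possibly zero. The compact set $W\cap V^\perp\cap S^{N-1}$ is a definable neighbourhood retract in the unit sphere of $V^\perp$. Extending a retraction by dilations and translations, we get $\theta\in(0,1)$ and a definable retraction
\[
\pi\colon\cU_V=\{z;\ \dist(z,W)<\theta\dist(z,V)\}\longrightarrow W\setminus V.
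\]
For $V=0$, it preserves the norm.

\smallskip
\emph{Proof of} (A2). Take $V=0$, and put $\Sigma=W\cap S^{N-1}$. Let $Y\subset\R^n$ and $Y'\subset W$ be the sets of points with norm in $[\Lambda^{-2},\Lambda^2]$. By (i)--(iii), the map $G$ on $Y$ and the map $H$ on $Y'$ change norms by a factor of at most $2\Lambda$. In particular $G(Y)\subset\cU_0$. By (iii), the composition
\[
\Sigma\xrightarrow{\ H\ }Y\xrightarrow{\ \pi G\ }W\setminus\{0\}
\]
is homotopic to the inclusion.

Choose $e$ so small that $|\pi(z)-z|\le\Lambda^{-2}$ whenever $(2\Lambda)^{-1}\le|z|\le2\Lambda$ and $\dist(z,W)\le e$. Then the composition
\[
S^{n-1}\xrightarrow{\ \pi G\ }Y'\xrightarrow{\ H\ }\R^n\setminus\{0\}
\]
moves points by at most $\Lambda(\Lambda^{-2}+e)<1$. So it too is homotopic to the inclusion. Each of $\widetilde H_*(\Sigma)$ and $\widetilde H_*(S^{n-1})$ is therefore a direct summand of the other, which gives (A2).

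\smallskip
\emph{Proof of} (A3). Let $j=\dim V\le n-3$ and $Q=[0,1]^2$, and let $f\colon\partial Q\to W\setminus V$ be a loop. By simplicial approximation, we may take $f$ definable. Extend it to a continuous definable map $\bar f\colon Q\to\R^N$.

Choose a definable $\mu=\mu(\Lambda)\in(0,1)$ such that $\bar f$ oscillates by at most $\Lambda^{-3}$ on sets of diameter $2\mu$. Put $s=\mu^n\Lambda^{-7n}$ and $e=s^2$. Cut $Q$ into equal squares of side between $\mu/2$ and $\mu$, and cut each square into two triangles. Let $u$ be the piecewise affine interpolation of $H\bar f$. For large $\Lambda$, the map $u$ is $(1/\mu)$-Lipschitz and $|u-H\bar f|\le2\Lambda^{-2}$.

Consider $T=\{z;\ |z|\le2\Lambda^3,\ \dist(z,V)\le s\}$. It is covered by $O((\Lambda^3/s)^j)$ sets of diameter $s$, and $Q$ is covered by $O(s^{-2})$ such sets. So the difference set $H(T)-u(Q)$ has measure
\[
O\big(\Lambda^{3j}s^{-j-2}(\Lambda s/\mu)^n\big)=O(\Lambda^{4n}\mu^{-n}s)=O(\Lambda^{-3n}).
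\]
Hence it omits some $\xi\in\R^n$ with $|\xi|\le\Lambda^{-2}$.

Put $F=G(u+\xi)$. Then $HF=u+\xi$, so $F$ avoids $T$. Since $|F|\le2\Lambda^3$, this gives $\dist(F,V)>s$. Also $\dist(F,W)\le s^2$, so $F(Q)\subset\cU_V$. On $\partial Q$ we have $|F-f|=O(1/\Lambda)$. Thus $f$ is null-homotopic in $\cU_V$, and we apply $\pi$.
\end{proof}

\subsection{Construction of charts}

\begin{definition}
A tame family $\cG$ is {\bf $n$-stable} if every cone $C\in\cG$ has these two properties:
\begin{itemize}
\item $C$ is bi-Lipschitz homeomorphic to $\R^n$;
\item for each $\delta>0$, every $W\in\cG$ sufficiently close to $C$ admits an open bi-Lipschitz embedding $W\cap B(3)\to C$ that moves points by at most $\delta$.
\end{itemize}
\end{definition}

No bound on the bi-Lipschitz constants is required here. By Lemma \ref{l:stab}, a tame family whose members are uniformly bi-Lipschitz homeomorphic to $\R^n$ is $n$-stable.

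\begin{proposition}\label{p:charts}
Let $(A_i)$ be a sequence in a definable family in $\cK$, and let $\dist(w,A_i)\to0$. Suppose that all weak tangents of $(A_i)$ at $w$ belong to an $n$-stable family $\cG$. Then there are $K$ and $c>0$ such that almost all $A_i$ have $K$-charts on $B(w,c)$.
\end{proposition}

\begin{proof}
We first fix the constants. Let $C\in\cG$ be a cone, $L_C$-bi-Lipschitz homeomorphic to $\R^n$. Let $\eta_C$ be given by Lemma \ref{l:glue} for $L=L_C$, and put $\delta_C=\eta_C/(400N)$. The set $V_C=\{v;\ C+v=C\}$ is a linear subspace contained in $C$. By compactness and stability, there is an $\eps_C\in(0,1)$ such that:
\begin{itemize}
\item[(a)] if $A\in\cK$, $v\in A$, $|v|\le1$, and both $A$ and $A-v$ are within $\eps_C$ of $C$, then $\dist(v,V_C)\le\delta_C$;
\item[(b)] every $W\in\cG$ within $\eps_C$ of $C$ admits an open bi-Lipschitz embedding $W\cap B(3)\to C$ that moves points by at most $\delta_C$.
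\end{itemize}
The cones in $\cG$ form a compact set. So there is an $\eps>0$ such that each cone $C_0\in\cG$ satisfies
\begin{equation}\label{e:leb}
\dd(C_0,C)+3\eps<\eps_C\quad\text{for some cone }C\in\cG.
\end{equation}

For $y\in A$, let $\nu_A(y,s)$ be the largest number of disjoint intervals $[a,b]\subset(0,s)$ with $\dd(A_{y,a},A_{y,b})>\eps$. By Lemma \ref{l:osc}, the functions $\nu_{A_i}$ are uniformly bounded. It therefore suffices to prove the next claim.

\begin{claim}\label{c:depth}
For each integer $k\ge-1$ there are $K_k$ and $c_k>0$ with the following property. Suppose that $i\ge K_k$, $x\in A_i$, $|x-w|+r\le c_k$, and $\nu_{A_i}(y,r)\le k$ for all $y\in A_i\cap B(x,r)$. Then $A_i$ has a $K_k$-chart on $B(x,c_kr)$.
\end{claim}

The case $k=-1$ is empty. Suppose that the claim holds for $k-1$ and fails for $k$. After reindexing, we obtain sets $Z_i=(A_i)_{x_i,r_i}$, with $x_i\to w$ and $r_i\to0$, such that $\nu_{Z_i}(y,1)\le k$ on $Z_i\cap B(1)$, and no subsequence has uniform charts on a fixed ball about $0$.

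We may assume that $Z_i\to W\in\cG$. Let $C_0=C(W,0)\in\cG$. After dilating all the $Z_i$ by one fixed factor, we have $\dd(W/t,C_0)<\eps$ for $0<t\le1$. Choose $C$ as in \eqref{e:leb}. Write $V=V_C$, $\delta=\delta_C$ and $c=\eps/20$. From now on $i$ is large.

\smallskip
\emph{Step 1: the scales at which $Z_i$ is close to $C$.} Let $\cP_i$ consist of the pair $(0,c)$ and all pairs $(y,s)$ with
\[
y\in Z_i\cap B(10c),\qquad 0<s\le1,\qquad \nu_{Z_i}(y,s)\ge k.
\]
We claim that
\begin{equation}\label{e:close}
\dd((Z_i)_{y,t},C)<\eps_C\quad\text{for }(y,s)\in\cP_i\text{ and }s\le t\le1.
\end{equation}
For the pair $(0,c)$, this follows from $Z_i\to W$. For any other pair, there is no room for a further $\eps$-change between the scales $s$ and $1$. So $(Z_i)_{y,t}$ is within $\eps$ of $(Z_i)_{y,1}$, which is within $2\eps$ of $C_0$. This proves \eqref{e:close}.

Define the $1$-Lipschitz function
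\[
\sigma_i(z)=\inf\{|z-y|+s;\ (y,s)\in\cP_i\}.
\]
It is at most $2c$ on $B(c)$. If $z\in Z_i\cap B(c)$ and $\sigma=\sigma_i(z)>0$, its definition gives
\begin{equation}\label{e:drop}
\nu_{Z_i}(y',\sigma/2)\le k-1\quad\text{for all }y'\in Z_i\cap B(z,\sigma/2).
\end{equation}

\smallskip
\emph{Step 2: straightening.} Let $\Pi$ be the orthogonal projection onto $V$, and write $y^\perp=y-\Pi y$. Given $(y,s)$ and $(y',s')$ in $\cP_i$, put $t=\max(|y-y'|,s,s')\le1$. By \eqref{e:close} and (a), we have $|y^\perp-y'^\perp|\le\delta t$. It follows that
\[
|y^\perp-y'^\perp|\le2\delta\,(|\Pi y-\Pi y'|+s+s').
\]
In orthonormal coordinates on $V^\perp$, define $u\colon V\to V^\perp$ by
\[
u_l(v)=\inf_{(y,s)\in\cP_i}\big\{y^\perp_l+2\delta(|v-\Pi y|+s)\big\}.
\]
Then $u$ is $2N\delta$-Lipschitz, and $|u(\Pi y)-y^\perp|\le2N\delta s$ for all $(y,s)\in\cP_i$.

The map $T_i(z)=z-u(\Pi z)$ is a $2$-bi-Lipschitz homeomorphism of $\R^N$. It sends $\{\sigma_i=0\}$ into $V\subset C$. Moreover,
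\begin{equation}\label{e:T}
|T_i(z')-(z'-y^\perp)|\le6N\delta t\quad\text{if }(y,s)\in\cP_i,\ s\le t,\ |z'-y|\le2t.
\end{equation}

\smallskip
\emph{Step 3: local embeddings.} For each $z\in Z_i\cap B(c)$ with $\sigma=\sigma_i(z)>0$, put $t=2\sigma$ and choose $(y,s)\in\cP_i$ with $|z-y|+s<t$. We show that, for some $K$ independent of $z$ and of large $i$, there is an open $K$-bi-Lipschitz embedding
\[
g\colon Z_i\cap B(z,\sigma/8)\to y+C
\]
that moves points by at most $2\delta t$.

Otherwise, choose points $z_i$ along a subsequence for which the best such constant tends to infinity or does not exist. We may assume that
\[
Z_i'=(Z_i)_{y_i,t_i}\to W'\in\cG\qquad\text{and}\qquad (z_i-y_i)/t_i\to z',\quad |z'|\le1.
\]
By \eqref{e:drop} and the case $k-1$ of the claim, the sequence $Z_i'$ satisfies the hypothesis of Lemma \ref{l:stab} on $B(z',1/8)$. Along a subsequence, we get uniformly bi-Lipschitz open embeddings $Z_i'\cap B(z',1/10)\to W'$ that move points by at most $\delta$.

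By \eqref{e:close}, property (b) applies to $W'$. Composing with the single embedding given by (b), we obtain the required maps with a uniform constant. This is a contradiction.

\smallskip
\emph{Step 4: gluing.} The map $g-y^\perp$ takes values in $\Pi y+C=C$. By \eqref{e:T}, it is within $8N\delta t$ of $T_i$. Put $\rho=(\sigma_i\circ T_i^{-1})/20$. This function is $\frac1{10}$-Lipschitz, and $t=40\rho(T_iz)$.

The map $(g-y^\perp)\circ T_i^{-1}$ is defined on $T_i(Z_i)\cap B(T_iz,\rho(T_iz))$, and it moves points by at most $320N\delta\rho(T_iz)\le\eta_C\rho(T_iz)$. So Lemma \ref{l:glue} applies with
\[
A=T_i(Z_i),\qquad A'=C,\qquad E=T_i(Z_i\cap B(c)).
\]
Since $C$ is bi-Lipschitz homeomorphic to $\R^n$, we obtain uniformly bi-Lipschitz embeddings $f_i\colon Z_i\cap B(c)\to\R^n$.

\smallskip
\emph{Step 5: openness.} The image of $f_i$ is locally closed. If it is not open, then some open ball disjoint from it has a point $f_i(z_i)$ on its boundary. Blowing up at $z_i$ gives a bi-Lipschitz embedding of the tangent cone of $Z_i$ at $z_i$ into a closed half-space. It sends the vertex to a boundary point, and its constant is that of $f_i$.

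If this happened for infinitely many $i$, a limit of these tangent cones would be a cone in $\cG$ with an embedding of the same kind. That cone is homeomorphic to $\R^n$, so this contradicts invariance of domain. Hence $f_i$ is a chart for large $i$, contrary to the choice of $Z_i$. This proves Claim \ref{c:depth} and the proposition.
\end{proof}

\subsection{Induction on the dimension}

\begin{proposition}\label{p:ind}
The following statements hold for every $m\ge0$, in every ambient dimension.
\begin{itemize}
\item[$(R_m)$] If all weak tangents of a closed definable set at one of its points are $m$-admissible, then the set is Lipschitz regular there, of dimension $m$.
\item[$(U_m)$] If $\cF$ is a tame family of $m$-admissible sets, then the sets $\R\times W$, $W\in\cF$, are uniformly bi-Lipschitz homeomorphic to $\R^{m+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $m=0$, condition (A2) forces each relevant tangent cone to be $\{0\}$. So the point in $(R_0)$ is isolated. The sets in $(U_0)$ are discrete and contractible, hence single points.

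Let $m\ge1$, and assume $(R_{m-1})$ and $(U_{m-1})$. Let $\cF$ be any tame family of $m$-admissible sets. Its cylinders form a tame family. Up to rotation they are the sets $\R\times W'$, with $W'$ in a tame family of $(m-1)$-admissible sets. By $(U_{m-1})$,
\begin{equation}\label{e:cyl}
\text{the cylinders in $\cF$ are uniformly bi-Lipschitz homeomorphic to $\R^m$.}
\end{equation}

\begin{claim}\label{c:cone}
Every cone $C\in\cF$ is bi-Lipschitz homeomorphic to $\R^m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:cone}]
Let $\Sigma=C\cap S^{N-1}$. If $W'$ is a weak tangent of $\Sigma$ at $y$, then polar coordinates show that $\R y\oplus W'$ is a weak tangent of $C$. So $W'$ is $(m-1)$-admissible. By $(R_{m-1})$, the link $\Sigma$ is a closed Lipschitz manifold of dimension $m-1$. By (A2) and (A3), it is a homology sphere, and it is simply connected if $m\ge3$. Hence it is homeomorphic to $S^{m-1}$.

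If $m\ne5$, Theorem \ref{t:approx} gives a bi-Lipschitz homeomorphism $\Sigma\to S^{m-1}$, which we extend homogeneously.

If $m=5$, the homogeneous extension of a homeomorphism $\Sigma\to S^4$ induces a homeomorphism between the quotients of $C\setminus\{0\}$ and $\R^5\setminus\{0\}$ by $z\mapsto2z$. These are closed Lipschitz $5$-manifolds. Approximate it using Theorem \ref{t:approx}, and lift. We get a locally bi-Lipschitz homeomorphism $f\colon C\setminus\{0\}\to\R^5\setminus\{0\}$ with $f(2z)=2f(z)$.

In particular $|f(z)|$ is comparable to $|z|$. This gives the bi-Lipschitz inequalities for two points with very different norms. Any other two points can be moved, by a power of $2$, into a fixed compact subset of $C\setminus\{0\}$, where $f$ is bi-Lipschitz. So $f$ extends to the required map.
\end{proof}

\emph{Proof of $(R_m)$.} Take for $\cF$ the family of weak tangents in question. By Lemma \ref{l:cyl}(a), \eqref{e:cyl} and Claim \ref{c:cone}, its members are uniformly bi-Lipschitz homeomorphic to $\R^m$. So $\cF$ is $m$-stable. Proposition \ref{p:charts}, applied to a constant sequence, gives a chart.

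\smallskip
Return now to an arbitrary $\cF$. By $(R_m)$, all its members are Lipschitz $m$-manifolds.

\begin{claim}\label{c:stable}
The tame family $\{\R\times W;\ W\in\cF\}$ is $(m+1)$-stable.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:stable}]
Let $W_i\in\cF$ converge to a cone $C$, and let $\delta\in(0,1)$. By Claim \ref{c:cone}, there is a bi-Lipschitz homeomorphism $\psi\colon C\to\R^m$. It suffices to construct the required embedding for some $i$ in any such sequence.

Pass to a subsequence as in Lemma \ref{l:cyl}(b), and let $F$ be the finite set of exceptional points lying in $C$. By \eqref{e:cyl} and Proposition \ref{p:charts}, the hypothesis of Lemma \ref{l:stab} holds on $\R^N\setminus F$.

Fix $R>4$ with $F\subset B(R-1)$. For $p\in F$, let $D_p$ be the preimage under $\psi$ of a small closed ball centred at $\psi(p)$. We take the $D_p$ disjoint and of diameter less than $\delta/8$. Choose $\theta>0$ so small that $C\cap\overline{B(p,3\theta)}$ lies in the interior of $D_p$, and put
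\[
O'=B(R)\setminus\bigcup_{p\in F}\overline{B(p,\theta)}.
\]
For suitable large $i$, Lemma \ref{l:stab} gives an open embedding $g\colon W_i\cap O'\to C$ with displacement as small as we wish. By Remark \ref{r:ball}, its image contains a neighbourhood of each $\partial D_p$. It sends the points of its domain lying in $B(p,2\theta)$ into the interior of $D_p$. Hence the sets
\[
K_p=g^{-1}(D_p)\cup\big(W_i\cap\overline{B(p,\theta)}\big)
\]
are disjoint compact $m$-submanifolds of $W_i$, with bicollared boundary spheres $g^{-1}(\partial D_p)$.

The manifold $W_i$ is contractible. If $m\ge3$, the Mayer--Vietoris sequence and van Kampen's theorem show that $K_p$ is contractible, so it is a ball. If $m\le2$, then $W_i$ is homeomorphic to $\R^m$, and again $K_p$ is a ball.

Extend $g|_{\partial K_p}$ by coning to a homeomorphism $K_p\to D_p$, and keep $g$ outside the sets $K_p$. This gives an open topological embedding $\bar g\colon W_i\cap B(R)\to C$ that moves points by at most $\delta/2$.

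If $m\ne4$, approximate $\bar g$ within $\delta/2$ by Theorem \ref{t:approx}, and take the product with the identity of $\R$. If $m=4$, take the product first, and approximate in dimension $5$. In both cases we obtain a locally bi-Lipschitz open embedding that moves points by at most $\delta$. It is bi-Lipschitz on the relatively compact set $(\R\times W_i)\cap B(3)$.
\end{proof}

\emph{Proof of $(U_m)$.} By Claim \ref{c:stable}, Proposition \ref{p:charts} applies at $0$ to every sequence $\R\times W_i$ with $W_i\in\cF$. So there are $K$ and $c$ such that every $\R\times W$ has a $K$-chart on $B(c)$.

As $\cF$ is invariant under dilations, there are $K$-charts on all balls centred at $0$. Normalize them to fix $0$, and let the radius tend to infinity. A limit is a $K$-bi-Lipschitz map $\R\times W\to\R^{m+1}$, and it is onto by Remark \ref{r:ball}.
\end{proof}

Proposition \ref{p:adm} and statement $(R_n)$ prove Theorem \ref{t:main}. \qed

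\subsection{H\"older regularity and sharpness}

\begin{theorem}\label{t:holder}
Let $X\subset\R^N$ be definable in an o-minimal structure on $\R$, and let $0\in X$.
\begin{itemize}
\item[(a)] If the structure is polynomially bounded, then conditions {\rm(1)--(4)} of Theorem \ref{t:sampaio} are equivalent for $X$.
\item[(b)] If the structure is $\R_{\rm an,exp}$, then $X$ is Lipschitz regular at $0$ if and only if it is $t\log_k(1/t)$-regular at $0$ for every $k$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications from Lipschitz regularity, and $(3)\Rightarrow(2)\Rightarrow(1)$, follow by comparing moduli.

Let $\omega$ be a definable modulus. The function $s\mapsto s\,\omega(1/s)$ tends to infinity, so it has a definable inverse for large $s$. In case (a), this inverse is bounded by a power. Hence $t^\alpha\lesssim\omega$ for some $\alpha<1$. In case (b), it is bounded by an iterate of the exponential \cite{DM}. Hence $t\log_k(1/t)\lesssim\omega$ for some $k$. In both cases the hypothesis makes $X$ $\omega$-regular, and Theorem \ref{t:main} applies.
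\end{proof}

The next result shows that Theorem \ref{t:main} cannot be improved. Its example generalizes the one in \cite{Sam24}.

\begin{proposition}\label{p:sharp}
For a family $\Omega$ of definable moduli, the following are equivalent:
\begin{itemize}
\item[(i)] every definable set that is $\omega$-regular at $0$ for all $\omega\in\Omega$ is Lipschitz regular at $0$;
\item[(ii)] for every definable modulus $\omega_0$, there is an $\omega\in\Omega$ with $\omega\lesssim\omega_0$.
\end{itemize}
Moreover, conditions {\rm(1)--(4)} of Theorem \ref{t:sampaio} are equivalent for all definable sets if and only if the structure is polynomially bounded.
\end{proposition}

\begin{proof}
Theorem \ref{t:main} gives (ii)$\Rightarrow$(i). Suppose that (ii) fails for $\omega_0$. Definable ratios have limits, so $\omega_0\lesssim\omega$ for all $\omega\in\Omega$.

Let $\Gamma$ be the graph of $x\mapsto\omega_0(|x|)$. Projection to the $x$-axis shows that $\Gamma$ is $\omega_0$-regular at $0$. The points $(\pm t,\omega_0(t))$ are $2t$ apart, but every connected subset of $\Gamma$ containing both has diameter at least $\omega_0(t)$. So $\Gamma$ is not Lipschitz regular, and (i) fails.

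A structure that is not polynomially bounded defines the exponential \cite{Mil}. The same example with $\omega_0(t)=t|\log t|$ near $0$ then proves the last assertion.
\end{proof}

\begin{corollary}\label{c:family}
Let $(X_s)$ be a family of sets containing $0$, definable in a polynomially bounded structure. There is an $\alpha<1$ such that every $X_s$ which is $\alpha$-H\"older regular at $0$ is Lipschitz regular at $0$. For real algebraic sets, $\alpha$ depends only on the ambient dimension and on a bound for the degrees of the equations.
\end{corollary}

\begin{proof}
By Valette's theorem \cite{Val}, a definable family in such a structure has finitely many bi-Lipschitz types. Apply it to the sets $(X_s\times\{0\})\cup(\{0\}\times\R^{N+1})$, in which local dimension marks the origin unless it is isolated in $X_s$. Thus the germs $(X_s,0)$ have finitely many bi-Lipschitz types.

By Theorem \ref{t:holder}(a), each type that is not Lipschitz regular fails to be $\alpha$-H\"older regular for some $\alpha<1$. Take the largest of these finitely many exponents.
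\end{proof}

\section{The inner distance and the point at infinity}\label{s:inner}

The inner distance between two points of $X$ is the infimum of the lengths of the paths in $X$ that join them. Using it in Subsection \ref{ss:reg} defines the inner notions of regularity.

\begin{corollary}
For closed definable sets, Theorems \ref{t:main} and \ref{t:holder} remain true when all notions of regularity refer to the inner distance.
\end{corollary}

\begin{proof}
We use the normal embedding construction of Birbrair and Mostowski \cite{BM}. Intersecting with a small closed ball, we may assume that $X$ is compact and connected.

By \cite{KO,KP}, the set $X$ is a finite union of compact definable sets $X_1,\dots,X_l$ with the following property. Let $d_P(x,y)$ be the infimum of the Euclidean lengths of the chains from $x$ to $y$ in which any two consecutive points lie in a common $X_a$. Then $d_P$ is a definable distance equivalent to the inner one.

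The definable map
\[
\Phi(x)=\big(x,d_P(x,X_1),\dots,d_P(x,X_l)\big)
\]
is Lipschitz for $d_P$. If $x\in X_a$ and $y'\in X_a$ is $d_P$-nearest to $y$, then
\[
d_P(x,y)\le|x-y'|+d_P(y',y)\le|x-y|+2d_P(y,X_a)\le3|\Phi(x)-\Phi(y)|.
\]
So $X$ with its inner distance is bi-Lipschitz homeomorphic to the definable set $\Phi(X)$ with the Euclidean distance. Apply the two theorems to $\Phi(X)$.
\end{proof}

Let $\iota(x)=x/|x|^2$. Following \cite{Sam24}, a set $V$ is called $\alpha$-H\"older, strongly H\"older, log-Lipschitz or Lipschitz {\bf smooth at infinity} when $\iota(V\setminus\{0\})\cup\{0\}$ has the corresponding regularity at $0$. This set is definable whenever $V$ is. So Theorem \ref{t:holder}(a) gives the following statement, proved for complex algebraic sets in \cite{Sam24}.

\begin{corollary}
Let $V$ be definable in a polynomially bounded structure. If $V$ is $\alpha$-H\"older smooth at infinity for every $\alpha<1$, then it is Lipschitz smooth at infinity. In particular, this holds if $V$ is strongly H\"older or log-Lipschitz smooth at infinity.
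\end{corollary}

\end{document}
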